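# Kawasaki-type Dynamics: Universality of the dynamic exponent in the kinetic Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin-pair redistribution and the conserved Langevin equation (model B) have the same dynamic exponent in the $n$-component $\phi^4$ model. This holds in every dimension $d\ge2$ and at every temperature, the critical one included. The two relaxation times agree up to one logarithmic factor, and the Laplace transforms of all equilibrium autocorrelation functions obey a corresponding comparison. No convexity or decay of correlations is assumed, and the couplings may be disordered. The result extends the mechanism independence of $z$, claimed by Zhu and Zhu for the Gaussian model, to interacting models. It also corrects that claim: the conservation law must be held fixed, since redistribution in the Gaussian model has $z=4$ and not $z=2$.

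PACS number(s): 64.60.Ht, 05.70.Ln, 75.10.Hk, 02.50.Ga

---

A spin system relaxes slowly near its critical point, and the dynamic exponent $z$ measures how slowly. The standard microscopic descriptions go back to Glauber [1] and Kawasaki [2], but the renormalization-group theory is formulated for Langevin equations [3]. It is carried over to microscopic rules, and to simulations [4], by the hypothesis of dynamic universality: once the statics and the conservation laws are fixed, $z$ does not depend on the rule. For spins with finitely many values, two local rules can often be compared term by term. No such comparison is available between a jump process and a diffusion, since one generator is bounded and the other is not.

Zhu and Zhu [5] extended Kawasaki's exchange to continuous spins. In their rule two neighboring spins are drawn afresh from the Boltzmann distribution at fixed sum. They derived a closed equation for the magnetization of the Gaussian model and concluded that $z=2$ for both conserved and nonconserved mechanisms. They also proposed redistribution as an alternative to Ginzburg–Landau approaches. Their calculation uses linearity, so it does not show whether the two approaches agree in an interacting model.

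Sharp spectral gaps for conserved dynamics have been proved under mixing conditions [6], and for continuous spins that are independent or weakly coupled [7,8]. Single-site heat-bath dynamics is well understood for strongly convex Hamiltonians with bounded Hessian [9]. Without convexity, a Poincaré inequality can be transferred from a diffusion to heat-bath and related chains under regularity assumptions [10,11]. The bounds of Ref. [10] lose powers of the number of spins, which on a lattice changes $z$. We know of no earlier comparison that preserves $z$ for a conserved $\phi^4$ model at criticality. This article supplies one.

Let $G$ be a connected graph with $N\ge3$ sites and degrees at most $\Delta$. The spins $\sigma_x$ take values in $\mathbb R^n$, and the reduced Hamiltonian is

$$
H(\sigma)=\sum_x\big[V(\sigma_x)-h_x\cdot\sigma_x\big]-\frac12\sum_{x,y}K_{xy}\,\sigma_x\cdot\sigma_y . \tag{1}
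$$

We impose the following conditions.

(a) *Confinement.* $V$ is of class $C^2$, and for some $p>1$ and positive $c_V,C_V$,

$$
c_V|\phi|^{2p-2}-C_V\le\nabla^2V(\phi)\le C_V(1+|\phi|)^{2p-2}.
$$

(b) *Bounded couplings.* $K$ is symmetric, $\sum_y|K_{xy}|\le K_0$ and $|h_x|\le K_0$.

(c) *Conservation.* The state space is $\Omega=\{\sigma:\sum_x\sigma_x=Nm\}$ with $|m|\le m_0$. The equilibrium measure $\mu$ has density proportional to $\exp(-H)$ on $\Omega$.

The $\phi^4$ model, $V=b|\phi|^2/2+g_4|\phi|^4$ with $g_4>0$, has $p=2$. For $n=1,2,3$ it is the Ginzburg–Landau form of the Ising, XY and Heisenberg models. The constant $K_0$ need not be small. Unless stated otherwise, positive constants $c,C$ depend only on $n,\Delta,V,K_0,m_0$. They are therefore uniform in $N$ and across the critical point.

Norms and expectations refer to $\mu$. For a bond $e=\langle xy\rangle$, let $E_e$ be the conditional expectation given all spins other than $\sigma_x,\sigma_y$. The master equation of Ref. [5] has generator $-R$, where

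$$
R=\sum_e(1-E_e),\qquad \mathcal R(f)=\langle f,Rf\rangle=\sum_e\|f-E_ef\|^2 . \tag{2}
$$

Model B is the equation

$$
d\sigma_x=\sum_{y\sim x}(\nabla_yH-\nabla_xH)\,dt+\sqrt2\sum_{y\sim x}dW_{xy},
$$

with independent Brownian motions $W_{xy}=-W_{yx}$ on the bonds. Its generator $-B$ has the Dirichlet form

$$
\mathcal B(f)=\sum_{\langle xy\rangle}E\,|\nabla_xf-\nabla_yf|^2 . \tag{3}
$$

The form is closed from smooth functions of compact support, and its domain contains the bounded Lipschitz functions. The relaxation times $\tau_R$ and $\tau_B$ are the inverse spectral gaps. On the torus $(\mathbb Z/L\mathbb Z)^d$ we define $z=\lim\ln(1+\tau)/\ln L$.

We first return to the Gaussian model, with $n=1$, $V=b\phi^2/2$ and nearest-neighbor coupling $0\le K\le K_c=b/2d$. Put $\lambda(k)=2\sum_i(1-\cos k_i)$ and $k_1=(2\pi/L,0,\dots,0)$. Appendix A shows that the mode $k$ decays at the rate

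$$
\omega(k)=\frac{\lambda(k)\,[\,b-2dK+K\lambda(k)\,]}{2(b+K)},\qquad\text{and}\qquad \tau_R=\frac1{\omega(k_1)} . \tag{4}
$$

The $k^2$ term gives the diffusion equation of Ref. [5]. The exponent $2$ was obtained there by dropping the $k^4$ term and following a packet of fixed width. At wavelengths comparable to the correlation length $\xi$ the two terms have the same size, and $\omega\sim\xi^{-4}$. At $K_c$,

$$
\tau_R=\frac{2(2d+1)}{\lambda(k_1)^2}\sim\frac{2d+1}{8\pi^4}\,L^4 .
$$

Thus $z=4$, the classical value for model B [3], which we do not claim as new. It shows that redistribution should be compared with model B and not with Glauber's dynamics.

We now state the main result. Let $\rho_G$ be the largest effective resistance between two sites when each bond is a unit resistor, and set

$$
\ell(s)=\big[\ln(N/s)+\sqrt{\rho_G}\,\big]^{2-2/p},\qquad 0<s\le1 .
$$

For $f\in L^2(\mu)$, let $\widehat C_R(f;s)$ and $\widehat C_B(f;s)$ be the Laplace transforms of the equilibrium autocovariance of $f$ under the two dynamics.

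**Theorem.** *Under conditions (a)–(c), for all $0<s\le1$ and in the sense of quadratic forms,*

$$
R\le CB,\qquad \frac{B}{\ell(s)+B}\le C\,(R+s). \tag{5}
$$

*Consequently, for every $f\in L^2(\mu)$,*

$$
c\,\widehat C_B(f;s)\le\widehat C_R(f;s)\le C\big[\ell(s)\,\widehat C_B(f;s)+\operatorname{Var}f\big], \tag{6}
$$

*and, with $\ell_*=\ell\big(1/(2+\tau_B)\big)$,*

$$
c\,\tau_B\le\tau_R\le C\,(1+\ell_*\tau_B). \tag{7}
$$

Equation (5) is proved in Appendix B, and its consequences in Appendix C.

On the torus with $d\ge2$ we have $\rho_G\le4N^{-1}\sum_{k\ne0}\lambda(k)^{-1}\le C\ln L$. For the $\phi^4$ model, Eq. (7) becomes

$$
c\,\tau_B\le\tau_R\le C\,(1+\tau_B)\,\ln\big[L(2+\tau_B)\big]. \tag{8}
$$

For any $p>1$ it gives

$$
\ln(1+\tau_R)=\ln(1+\tau_B)+O\big(\ln\ln[L(2+\tau_B)]\big).
$$

Hence *redistribution and model B have the same dynamic exponent in every dimension $d\ge2$ and at every temperature.* If the limits defining $z$ do not exist, their upper limits agree and so do their lower limits. If $\tau_B$ is exponentially large in a power of $L$, then $\ln\tau_R/\ln\tau_B\to1$.

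The theorem also holds, with adjusted constants, for every reversible dynamics whose Dirichlet form $\mathcal E$ satisfies $c\mathcal R\le\mathcal E\le C\mathcal B$. This includes redistribution within any family of blocks of bounded diameter such that each bond lies in some block. It includes Langevin equations whose bond mobilities depend on the configuration and are bounded above and away from zero. Mixtures of these rules are included too. All of them share one exponent.

The value of that exponent is related to the statics as follows. For a translation-invariant model on the torus, let $S(k)=N^{-1}E|\sum_x\exp(ik\cdot x)\sigma_x|^2$ and

$$
\tau_0=\max_{k\ne0}\frac{S(k)}{\lambda(k)} .
$$

Linear test functions give $\tau_R\ge c\tau_0$. This is the usual variational bound $z\ge4-\eta$ when $S(k_1)\sim L^{2-\eta}$.

For convex models the bound is attained. Replace Eq. (1) by any translation-invariant convex $C^2$ Hamiltonian of scalar spins, with $\exp(-H)$ integrable on $\Omega$ and $\sum_y\sup_\sigma|\partial_x\partial_yH|\le\Lambda$. Let $\bar v=\max_{e=\langle xy\rangle}\|\sigma_x-E_e\sigma_x\|^2$. Appendix C combines the first steps of our proof with the recently proved Kannan–Lovász–Simonovits (KLS) inequality [12] to give

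$$
\tau_0/\bar v\le\tau_R\le C(d,\Lambda)\,(1+\tau_0). \tag{9}
$$

For example, take the massless anharmonic model $H=\sum_{\langle xy\rangle}U(\sigma_x-\sigma_y)$ with $U$ even and $0<c\le U''\le C$. Then $\tau_R\asymp L^4$ in every dimension.

Before concluding, we indicate the origin of the method. Conditioning on a noisy copy of the configuration is the idea behind the proximal sampler and localization schemes [13]. Such decompositions have been combined with heat-bath estimates for well-conditioned laws [14]. We also use Dobrushin's criterion in Wu's form [15], the Lyapunov method for Poincaré inequalities [16], and cutoffs of the kind used for Schrödinger operators.

The difficulty specific to our problem is that $\nabla^2V$ is unbounded, while the conservation law prevents a large spin from relaxing on its own. Discarding improbable configurations would not suffice, because a slow mode could be supported on them. We use noise of compact support along the bonds, which allows a separate comparison at each amplitude of the spins. We then show that large amplitudes are removed by currents through the graph, at a cost measured by $\rho_G$. This excludes such slow modes.

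To summarize, spin-pair redistribution and the conserved Ginzburg–Landau equation have the same dynamic exponent for interacting spins, including at the three-dimensional critical point. The proof needs no information about the equilibrium state.

Some questions remain. We have not computed the common exponent of the critical $\phi^4$ model, for which $z=4-\eta$ is predicted [3]. We do not know whether the logarithm in Eq. (8) can be removed. In one dimension $\rho_G$ is of order $L$, and our estimate loses a power of $L$. Spins of fixed length and Metropolis updates are not covered.

## Appendix A: Derivation of the Gaussian spectrum

Let $\mathsf L$ be the graph Laplacian, with eigenvalues $\lambda(k)$, and let $\Gamma=b-2dK+K\mathsf L$. Then $H=\sigma\cdot\Gamma\sigma/2$. For $e=\langle xy\rangle$ let $v_e$ be the vector with entry $1$ at $x$ and $-1$ at $y$. Since $v_e\cdot\Gamma v_e=2(b+K)$,

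$$
E_e\sigma=\sigma-\frac{v_e\,(v_e\cdot\Gamma\sigma)}{2(b+K)} .
$$

Summing over bonds, the mean spin obeys $\dot q=-\mathsf L\Gamma q/[2(b+K)]$. This gives $\omega(k)$, which is smallest among nonzero modes at $k_1$.

For nonlinear observables we follow Amit [17]. The variable $\Gamma^{1/2}(\sigma-m)$ is a standard Gaussian vector on the space of zero sum. Let $P_e$ be the orthogonal projection onto $\Gamma^{1/2}v_e$. Hermite polynomials of degree $j\ge1$ correspond to symmetric tensors, on which $E_e$ acts as $(1-P_e)^{\otimes j}$. We have

$$
1-(1-P_e)^{\otimes j}\ge P_e\otimes1\otimes\cdots\otimes1,
$$

and $\sum_eP_e$ has eigenvalues $\omega(k)$. Thus $R\ge\omega(k_1)$ in each degree, and the bound is attained in degree one.

## Appendix B: Details of the comparison

Let $a=(e,i)$ run over bonds and spin components. Let $v_a$ be $v_e$ placed in component $i$, and write $\partial_a=v_a\cdot\nabla$. These vectors span the directions of $\Omega$, and $\mathcal B(f)=\sum_a\|\partial_af\|^2$. We measure the amplitude of a configuration by

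$$
r(\sigma)=\max_{x,y}|\sigma_x-\sigma_y| .
$$

On $\Omega$ we have $|\sigma_x|\le m_0+r$, so the sets $\{r\le M\}$ are compact.

**Step 1: the first inequality of Eq. (5).** Fix a smooth function $\zeta$ of compact support, equal to $|\phi|^2/2$ on the unit ball. Put

$$
V_0(\phi)=V(\phi)+(C_V+K_0+1)\,t^2\zeta(\phi/t).
$$

By (a), $\nabla^2V_0\ge K_0+1$ everywhere if $t$ is large enough. So $H$ is a function with Hessian at least $1$ plus a sum of bounded single-site terms.

A measure $\exp(-H_0)$ with $\nabla^2H_0\ge1$ has Poincaré constant at most $1$ [18]. Adding to $H_0$ a function of oscillation $w$ multiplies that constant by at most $\exp w$ [19]. Therefore, in a block $D$ of bounded size and for any outside configuration,

$$
\operatorname{Var}_D f\le C\,E_D\sum_{x,y\in D}|\nabla_xf-\nabla_yf|^2, \tag{B1}
$$

where $E_D$ and $\operatorname{Var}_D$ are conditional on the outside spins. Taking $D=e$ and summing gives $\mathcal R\le C\mathcal B$. The same argument for the whole graph, with an $N$-dependent constant, gives $\tau_B<\infty$.

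**Step 2: smoothing.** Let $\sigma$ have law $\mu$. Independently, let the $u_a$ be independent with density

$$
\kappa(u)=\delta^{-1}\cos^2(\pi u/2\delta),\qquad |u|\le\delta .
$$

Put $Y=\sigma+\sum_au_av_a$. For bounded measurable $F$ define

$$
\bar F(Y)=E[F(\sigma)\mid Y],\qquad TF(\sigma)=E[\bar F(Y)\mid\sigma],\qquad Q_\delta(F)=E\big(F(\sigma)-\bar F(Y)\big)^2 .
$$

We claim that $TF$ is bounded and Lipschitz, with

$$
\|F-TF\|^2\le Q_\delta(F),\qquad \mathcal B(TF)\le\pi^2\delta^{-2}Q_\delta(F). \tag{B2}
$$

The first bound is Jensen's inequality. For the second, a shift of $\sigma$ along $v_a$ can be absorbed into $u_a$. As $\kappa$ is $C^1$ on the line,

$$
\partial_aTF(\sigma)=-E\Big[\bar F(Y)\,\frac{\kappa'}{\kappa}(u_a)\Bigm|\sigma\Big].
$$

These derivatives are bounded. The variables $(\kappa'/\kappa)(u_a)$ are independent and centered, with variance $\pi^2/\delta^2$. Bessel's inequality gives

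$$
\sum_a(\partial_aTF)^2\le\pi^2\delta^{-2}E\big[(\bar F(Y)-F(\sigma))^2\mid\sigma\big].
$$

Averaging over $\sigma$ proves Eq. (B2).

**Step 3: reduction to single bonds.** For $M\ge1$, let $\Lambda_{aa'}$ be the supremum of $|\partial_a\partial_{a'}H|$ on $\{r\le5M\}$. Conditions (a) and (b) give $\sum_{a'}\Lambda_{aa'}\le C_1M^{2p-2}$. Set

$$
\delta_M=c_0M^{1-p},\qquad w_0=64\sqrt{n\Delta},
$$

and fix $c_0$ so small that

$$
8C_1c_0^2\le1,\qquad 4\Delta\sqrt n\,c_0\le1,\qquad (w_0+4)c_0\le1 .
$$

Take $\delta=\delta_M$. The noise moves each spin by at most $\Delta\sqrt n\,\delta$. Hence two configurations compatible with the same $Y$ have values of $r$ differing by at most $1$.

Put $Z_a=\sigma+u_av_a$ and define the quadratic form

$$
D_\delta(F)=\sum_aE\operatorname{Var}(F(\sigma)\mid Z_a).
$$

We claim that

$$
Q_{\delta_M}(F)\le2D_{\delta_M}(F)\qquad\text{if }F=0\text{ on }\{r>4M\}. \tag{B3}
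$$

We use Theorem 2.1 of Ref. [15]. For a measure on a finite product, let $c_{aa'}$ be the largest total-variation change in the conditional law of coordinate $a$ caused by changing coordinate $a'$. If $\sum_{a'}c_{aa'}\le1/2$ for all $a$, then the variance of any function is at most twice the sum of its mean single-coordinate conditional variances.

Given $Y=y$, the vector $u$ has density proportional to

$$
\exp\Big[-H\Big(y-\sum_au_av_a\Big)\Big]\prod_a\kappa(u_a).
$$

If $\operatorname{Var}(F\mid Y=y)\ne0$, all configurations compatible with $y$ lie in $\{r\le5M\}$. Changing $u_{a'}$ then changes the conditional log-density of $u_a$ by a function of oscillation at most $4\delta^2\Lambda_{aa'}$. This number bounds $c_{aa'}$, so the row sums are at most $1/2$ and the theorem applies.

Finally, knowing $Y$ and $(u_{a'})_{a'\ne a}$ is the same as knowing $Z_a$ and $(u_{a'})_{a'\ne a}$. The latter noises are independent of $(\sigma,u_a)$, so they can be dropped from the conditioning. Averaging over $y$ proves Eq. (B3).

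**Step 4: cutoffs.** Let $\chi=\theta(r)$, where $0\le\theta\le1$ has Lipschitz constant at most $1/w$. Let $A$ be the set on which $r$ is within $4\delta$ of the support of $\theta$. For bounded $f$ we claim that

$$
D_\delta(\chi f)\le8n\sum_e\|1_A(f-E_ef)\|^2+64n\Delta\,\frac{\delta^2}{w^2}\,\|1_Af\|^2 . \tag{B4}
$$

Let $\sigma^a$ be a conditionally independent copy of $\sigma$ given $Z_a$. The pair is exchangeable, and $\sigma^a-\sigma=tv_a$ with $|t|\le2\delta$. In particular $|r(\sigma^a)-r(\sigma)|\le4\delta$. Let $I_a$ equal $1$, $1/2$ or $0$ according as $r(\sigma^a)$ is less than, equal to or greater than $r(\sigma)$. By exchangeability,

$$
\begin{aligned}
D_\delta(\chi f)&=\sum_aE\Big[I_a\big((\chi f)(\sigma)-(\chi f)(\sigma^a)\big)^2\Big]\\
&\le2\sum_aE\Big[\chi(\sigma^a)^2\big(f(\sigma)-f(\sigma^a)\big)^2\Big]
+2\sum_aE\Big[I_a\,f(\sigma)^2\big(\chi(\sigma)-\chi(\sigma^a)\big)^2\Big].
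\end{aligned}
$$

In the first sum, $\chi(\sigma^a)\ne0$ forces both configurations into $A$. For $a=(e,i)$ we also have $E_ef(\sigma)=E_ef(\sigma^a)$. So each expectation is at most $4\|1_A(f-E_ef)\|^2$.

A term of the second sum vanishes unless $\sigma\in A$ and $r(\sigma^a)<r(\sigma)$. For each $\sigma$, choose one pair of sites attaining $r(\sigma)$. A move that lowers $r$ must touch this pair, so at most $2n\Delta$ indices contribute. For these, $|\chi(\sigma)-\chi(\sigma^a)|\le4\delta/w$. This proves Eq. (B4).

**Step 5: model B at large amplitude.** Suppose that $t^{2p}\ge C\ln N$ with $C$ large. If $g$ is Lipschitz with compact support in $\{r\ge t\}$, we claim that

$$
\|g\|^2\le C\rho_G\,t^{2-4p}\,\mathcal B(g). \tag{B5}
$$

Write $\sigma_{xy}=\sigma_x-\sigma_y$ and set

$$
q=2\log_2N,\qquad \Phi=\Big(\sum_{x<y}|\sigma_{xy}|^q\Big)^{1/q},\qquad X=\nabla\Phi .
$$

The function $\Phi$ is unchanged by a common shift of all spins. Hence $X$ is tangent to $\Omega$, and its divergence within $\Omega$ equals the full Laplacian of $\Phi$. We have $\Phi\ge r$. Since $N^{2/q}=2$, Hölder's inequality gives

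$$
\sum_{x<y}|\sigma_{xy}|^{q-j}\le2^j\,\Phi^{q-j},\qquad j=1,2. \tag{B6}
$$

For any differentiable $F$,

$$
X\cdot\nabla F=\Phi^{1-q}\sum_{x<y}|\sigma_{xy}|^{q-2}\,\sigma_{xy}\cdot(\nabla_xF-\nabla_yF). \tag{B7}
$$

We need three estimates.

First, the Dirichlet principle for effective resistance gives $|\nabla_xg-\nabla_yg|^2\le\rho_G\sum_a(\partial_ag)^2$. With Eqs. (B6) and (B7),

$$
|X\cdot\nabla g|^2\le4\rho_G\sum_a(\partial_ag)^2 .
$$

Second, differentiating $\Phi$ twice and dropping a negative term,

$$
\operatorname{div}X\le2(q+n-2)\,\Phi^{1-q}\sum_{x<y}|\sigma_{xy}|^{q-2}\le\frac{8(q+n)}{r}.
$$

Third, integrate (a) along the segment from $\sigma_y$ to $\sigma_x$. The mean of $|\phi|^{2p-2}$ on that segment is at least $c|\sigma_{xy}|^{2p-2}$. Using (b) for the other terms of $H$,

$$
\sigma_{xy}\cdot(\nabla_xH-\nabla_yH)\ge c|\sigma_{xy}|^{2p}-C(1+r)|\sigma_{xy}| .
$$

The weights $|\sigma_{xy}|^q/\Phi^q$ sum to one. Pairs with $|\sigma_{xy}|<r/4$ have total weight at most $N^24^{-q}=N^{-2}$. Equations (B6) and (B7) therefore give

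$$
X\cdot\nabla H\ge c\,r^{2p-1}-C(1+r).
$$

Since $2p-1>1$, the last two estimates and the condition on $t$ imply $X\cdot\nabla H-\operatorname{div}X\ge c\,t^{2p-1}$ on $\{r\ge t\}$. Integration by parts yields

$$
c\,t^{2p-1}\|g\|^2\le E\big[g^2(X\cdot\nabla H-\operatorname{div}X)\big]=2E[g\,X\cdot\nabla g]\le4\sqrt{\rho_G\,\mathcal B(g)}\;\|g\| .
$$

This proves Eq. (B5).

**Step 6: redistribution at large amplitude.** Put

$$
M_0=C_2(\ln N+\rho_G)^{1/(2p)},
$$

with $C_2\ge4$ large. Let $M\ge M_0$, and let $F$ be bounded and supported in $\{M/2\le r\le4M\}$. With $\delta=\delta_M$, the function $TF$ has compact support in $\{r\ge M/4\}$. Equations (B5) and (B2) give

$$
\|TF\|^2\le C\rho_GM^{2-4p}\delta_M^{-2}\,Q_{\delta_M}(F)\le C\rho_GM^{-2p}\,Q_{\delta_M}(F)\le Q_{\delta_M}(F),
$$

where the last inequality fixes $C_2$. The decay $M^{2-4p}$ thus outweighs the cost $M^{2p-2}$ of smoothing. By Eqs. (B2) and (B3),

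$$
\|F\|^2\le4Q_{\delta_M}(F)\le8D_{\delta_M}(F). \tag{B8}
$$

Now fix a bounded $f$ and put $J(t)=\|f1_{\{r\ge t\}}\|^2$. For $t\ge M_0$ and $j\ge0$, let $t_j=2^jt$. Let $\theta_j$ equal $1$ on $[t_j,2t_j]$ and fall linearly to zero over a length $w_0\delta_{t_j}$ on each side. By the choice of $c_0$, the corresponding sets in Eq. (B4), with $\delta=\delta_{t_j}$, satisfy

$$
A_j\subset\{t_j-t^{1-p}\le r\le2t_j+t^{1-p}\}.
$$

Each configuration lies in at most two of them. Apply Eq. (B8) with $M=t_j$ to $\theta_j(r)f$, use Eq. (B4), and sum over $j$. Since $2\cdot8\cdot64n\Delta/w_0^2=1/4$, the result is

$$
J(t)\le128n\,\mathcal R(f)+\tfrac14J(t-t^{1-p}).
$$

For $t\ge M\ge M_0$, the last term is at most $\frac14J(t-M^{1-p})$. Starting from $t=2M$ and iterating $\lfloor M^p\rfloor$ times gives

$$
J(2M)\le C\,\mathcal R(f)+4\exp(-M^p)\|f\|^2 . \tag{B9}
$$

**Step 7: the second inequality of Eq. (5).** Take $M\ge M_0$ and $\delta=\delta_M$. Let $\chi=\theta(r)$ equal $1$ for $r\le3M$ and $0$ for $r\ge4M$, with $\theta$ linear in between. Applying Eq. (B4) to the cutoffs $1$ and $1-\chi$,

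$$
D_\delta(\chi f)\le2D_\delta(f)+2D_\delta\big((1-\chi)f\big)\le C\big[\mathcal R(f)+J(2M)\big].
$$

Set $g=T(\chi f)$. Since $\|(1-\chi)f\|^2\le J(2M)$, Eqs. (B2), (B3) and (B9) give

$$
\|f-g\|^2+\delta^2\mathcal B(g)\le C\big[\mathcal R(f)+\exp(-M^p)\|f\|^2\big]. \tag{B10}
$$

By the spectral theorem, the minimum of the left side over the domain of $\mathcal B$ is $\langle f,B(\delta^{-2}+B)^{-1}f\rangle$. Choose

$$
M^p=C_2^{\,p}\big[\ln(N/s)+\sqrt{\rho_G}\,\big].
$$

Then $M\ge M_0$, $\exp(-M^p)\le s$, and $\delta^{-2}$ is a constant multiple of $\ell(s)$. This proves the inequality for bounded $f$. Both operators in it are bounded, so it extends to $L^2(\mu)$. ∎

## Appendix C: Derivation of the consequences

**Autocorrelations.** For centered $f$ we have $\widehat C_R(f;s)=\langle f,(s+R)^{-1}f\rangle$, and likewise for $B$. Inversion reverses inequalities between positive operators, so $R\le CB$ gives the left side of Eq. (6).

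Write $\ell=\ell(s)\ge1$. Equation (5) gives $s+B/(\ell+B)\le C(s+R)$. For $\beta\ge0$,

$$
\Big(s+\frac{\beta}{\ell+\beta}\Big)^{-1}\le\frac{\ell+\beta}{s+\beta}\le1+\frac{\ell}{s+\beta}.
$$

Inverting the operator inequality proves the right side of Eq. (6).

**Relaxation times.** Restricted to centered functions, Eq. (5) gives $\tau_R\ge c\tau_B$ and

$$
\frac1{1+\ell(s)\tau_B}\le C\Big(\frac1{\tau_R}+s\Big). \tag{C1}
$$

Take $s=\varepsilon[N(2+\tau_B)]^{-2}$. Since $\rho_G\le N$, we have $\ell(s)\le[\ln(N/s)+\sqrt N]^2$. It follows that

$$
s\,[1+\ell(s)\tau_B]\le C\varepsilon(1+\ln^2\varepsilon)
$$

uniformly in $N$ and $\tau_B$. For a small constant $\varepsilon$, the term $Cs$ in Eq. (C1) is therefore at most half the left side. For that $\varepsilon$ we have $\ell(s)\le C\ell_*$, and Eq. (7) follows.

**Other mechanisms.** If $c\mathcal R\le\mathcal E\le C\mathcal B$, both inequalities of Eq. (5) hold with the operator of $\mathcal E$ in place of $R$. For block redistribution, the lower bound follows from $E\operatorname{Var}_ef\le E\operatorname{Var}_Df$ when $e\subset D$. The upper bound follows from Eq. (B1), by writing $\nabla_xf-\nabla_yf$ as a sum along a path of bounded length. Each block contains boundedly many bonds, and each bond is used boundedly often. For bounded mobilities the form is comparable to $\mathcal B$, and Step 1 applies.

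**Linear test functions.** Take the real and imaginary parts of one component of $\sum_x\exp(ik\cdot x)\sigma_x$, with $k\ne0$. For scalar spins their variances add to $NS(k)$, and their forms $\mathcal R$ add to at most $N\lambda(k)\bar v$. Thus $\tau_R\ge\tau_0/\bar v$. For the model (1), Eq. (B1) bounds $\bar v$ by a constant, and summing over components gives $\tau_R\ge c\tau_0$.

**Convex models.** Under the hypotheses of Eq. (9), Step 3 holds for every bounded $F$, with a constant $\delta$ depending only on $d$ and $\Lambda$. Step 2 and Eq. (B4) with $\chi=1$ then give $B/(\delta^{-2}+B)\le CR$. Hence $\tau_R\le C(1+\tau_B)$.

The KLS inequality [12] states that every log-concave probability measure on a Euclidean space satisfies

$$
\operatorname{Var}f\le C\,\|\mathrm{Cov}\|_{\rm op}\,E|\nabla f|^2
$$

with a universal constant. In the variable $\mathsf L^{-1/2}(\sigma-m)$, the measure $\mu$ is log-concave, its covariance has eigenvalues $S(k)/\lambda(k)$, and $\mathcal B(f)=E|\nabla f|^2$. So $\tau_B\le C\tau_0$, which proves Eq. (9).

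In the anharmonic example, $c\mathsf L\le\nabla^2H\le C\mathsf L$. The Brascamp–Lieb inequality [18] gives $\bar v\le C$ and $S(k)\le C/\lambda(k)$. The Cramér–Rao inequality $\mathrm{Cov}\ge(E\nabla^2H)^{-1}$ on the space of zero sum gives $S(k)\ge c/\lambda(k)$. Therefore $\tau_R\asymp\tau_0\asymp L^4$.
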